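# On the rigidity of Fuchsian hyperideal polyhedra: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rousset classified Fuchsian hyperideal polyhedra by their combinatorics and their dihedral angles. We give a short proof of this theorem, with ideal vertices and arbitrary angles allowed. Existence comes from Brouwer's fixed point theorem, and uniqueness from a comparison lemma for convex polygons. The same lemma gives Rousset's rigidity theorems for the dual metric of semi-ideal polyhedra.

**Résumé.** Nous donnons une preuve courte du théorème de Rousset sur les angles dièdres des polyèdres hyperidéaux fuchsiens. L'existence vient du théorème de Brouwer, et l'unicité d'un lemme de comparaison entre polygones convexes. Ce lemme redonne aussi ses théorèmes de rigidité pour la métrique duale.

**Contents.** 1. Introduction. 2. A comparison lemma for polygons. 3. A characterization of Fuchsian hyperideal polyhedra. 4. Uniqueness of semi-ideal polyhedra with a given dual metric. 5. Mathematical conclusion.

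## 1. Introduction

A classification of convex polyhedra by their dihedral angles has three parts:

- finding the inequalities that the angles satisfy;
- showing that the angles determine the polyhedron;
- constructing a polyhedron with given angles.

The last two are usually treated together, by a deformation argument that needs infinitesimal rigidity or the concavity of the volume. For Fuchsian hyperideal polyhedra we treat each part directly, with neither tool.

### 1.1 Main results

We begin with the known results in genus zero. A polyhedron is *semi-ideal* if its vertices are finite or ideal. It is *hyperideal* if, in the projective model, no vertex lies in $\mathbf H^3$ and every edge meets $\mathbf H^3$. Dual metrics are recalled in Section 4.

**Theorem 1 (Rivin and Hodgson [RH], Rivin [R2]).** *A spherical cone metric on the sphere is the dual metric of a polyhedron of finite volume if and only if its cone angles exceed $2\pi$ and its closed geodesics are longer than $2\pi$, apart from finitely many of length $2\pi$ that bound hemispheres. A compact polyhedron is determined by its dual metric.*

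Let $\Gamma$ be a cellulation of a closed oriented surface $S$, with edge set $E$, and let $\tilde\Gamma$ be its lift to the universal cover. We assume that the faces of $\tilde\Gamma$ are embedded polygons with at least three sides, and that two faces which meet do so in one vertex or one edge. The combinatorics of every convex polyhedron has this property.

The dual $\tilde\Gamma^*$ has a vertex $f$ for each face $f$, an edge $e^*$ for each edge $e$, and a face $v^*$ for each vertex $v$. Given $\theta\in(0,\pi)^E$, the *weight* $|\gamma|$ of a path in $\tilde\Gamma^*$ is the sum of the $\theta_e$ along it.

**Definition 1.** $K_\Gamma$ is the set of $\theta\in(0,\pi)^E$ such that:

- **(C1)** every simple cycle of $\tilde\Gamma^*$ has weight at least $2\pi$, with equality only if it bounds a face;
- **(C2)** every simple path of $\tilde\Gamma^*$ that joins two vertices of a face, and is not contained in the boundary of that face, has weight greater than $\pi$.

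These are the conditions of [Ro] on contractible curves, with embeddedness read in the universal cover.

**Theorem 2 (Bao and Bonahon [BB]).** *If $S$ is the sphere, the exterior dihedral angles identify the hyperideal polyhedra of combinatorics $\Gamma$, up to isometry, with $K_\Gamma$.*

Our purpose is to prove the Fuchsian counterpart, the new theorem announced in the introduction of [Ro].

**Theorem 3 (Rousset).** *Let $S$ have genus at least $2$, and let $\mathcal P_\Gamma$ be the space of Fuchsian hyperideal polyhedra of combinatorics $\Gamma$, up to isometry. The exterior dihedral angles define a homeomorphism $\Theta:\mathcal P_\Gamma\to K_\Gamma$. A vertex $v$ is ideal exactly when $|\partial v^*|=2\pi$.*

Our method also gives the other new statements of [Ro], which concern the dual metric.

**Theorem 4 (Rousset).** *Let $P$ and $P'$ be semi-ideal polyhedra. Suppose that both are Fuchsian, or that both have finite volume and $P$ has an ideal vertex. If their dual metrics are isometric, then $P$ and $P'$ are congruent, by a congruence that matches faces as the isometry does.*

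Theorems 1 and 4 together give the bijection of [Ro] between polyhedra of finite volume and their dual metrics. We do not reprove Theorems 1 and 2, or the continuity of the inverse of that bijection. None of these is used below.

Rousset deduces Theorem 3 from Schlenker's Fuchsian version of Theorem 1 [S1] and from infinitesimal rigidity, obtained through the Pogorelov map. The generalization in [S2] uses Rousset's theorem. The circle pattern theorems of Schlenker [S3] and Dimitrov [D] combine a deformation argument with a variational principle based on hyperbolic volume.

The closest work to ours is that of Zhou [Z], who extends Thurston's construction of circle patterns [T] to obtuse angles by degree theory. Our Lemma 4 is the estimate of Thurston and Zhou, adapted to allow zero radii. When no vertex is ideal, Zhou's existence theorem corresponds to our Proposition 4. His uniqueness theorem applies to our triangles only when all $\theta_e\ge\pi/2$, because the angles of a single triangle are otherwise not monotone in the radii.

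To our knowledge, two observations are new:

- once the cone angles of Thurston's construction equal $2\pi$, the convexity of the polyhedron is automatic (Section 3.6);
- monotonicity holds for a whole convex face, for all angles, and this gives global uniqueness at once (Sections 2 and 3.4).

The heights used in the second point are Colin de Verdière's coordinates for circle packings [CV]. Fillastre and Izmestiev [FI] use the analogous heights for cusps, in a variational argument. Comparing corresponding faces goes back to Alexandrov's proof of Minkowski's uniqueness theorem [A]. Truncation is taken from [BB] and [Ro], and Lemma 2 follows an argument of Rivin [R1].

## 2. A comparison lemma for polygons

This section contains the tool behind both uniqueness statements.

Let $Q$ be a convex polygon in $\mathbf H^2\subset\mathbf R^{2,1}$, with finite or ideal vertices. Let $\nu_i$ be the outward unit normals of its sides, in cyclic order. Let $\varphi_i\in(0,\pi]$ be the exterior angle between sides $i$ and $i+1$. Thus $\langle\nu_i,\nu_{i+1}\rangle=\cos\varphi_i$, and $\varphi_i=\pi$ exactly at ideal vertices.

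Given a point $q\in\mathbf H^2$, inside $Q$ or not, the *support numbers* of $(Q,q)$ are $\tau_i=-\langle\nu_i,q\rangle$. For use in Section 4, we allow supporting lines at finite vertices to be counted as sides of length zero.

**Lemma 1.** *Let $(Q,q)$ and $(Q',q')$ have the same angles $\varphi_i$, each side having positive length in at least one of them. If $\tau'_i\le\tau_i$ for all $i$, then $\tau'=\tau$, and an isometry carries $(Q,q)$ to $(Q',q')$.*

**Proof.** In the Klein model centred at $q$, the polygon $Q$ is a convex Euclidean polygon with outward normals $\nu_i-\tau_iq$. Its Euclidean exterior angles are therefore
$$\alpha_i=\arccos\frac{\cos\varphi_i+\tau_i\tau_{i+1}}{\sqrt{(1+\tau_i^2)(1+\tau_{i+1}^2)}}.$$
Regard $\Omega=\sum\alpha_i$ as a function of $\tau$. Then $\Omega(\tau)=\Omega(\tau')=2\pi$. We show that all partial derivatives of $\Omega$ are negative on the open segment between $\tau$ and $\tau'$, which forces $\tau'=\tau$.

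Put
$$w_i^+=\frac{\tau_{i+1}-\tau_i\cos\varphi_i}{\sin\varphi_i},\qquad w_i^-=\frac{\tau_{i-1}-\tau_i\cos\varphi_{i-1}}{\sin\varphi_{i-1}}.$$
Differentiation gives
$$-(1+\tau_i^2)\,\frac{\partial\Omega}{\partial\tau_i}=\frac{w_i^+}{\sqrt{1+\tau_i^2+(w_i^+)^2}}+\frac{w_i^-}{\sqrt{1+\tau_i^2+(w_i^-)^2}}.\tag{1}$$

At an ideal vertex between sides $i$ and $i+1$, the corresponding term of (1) is replaced by the sign of $\tau_i+\tau_{i+1}$. This sign is $+1$ for both polygons, since $\nu_i+\nu_{i+1}$ is a nonzero future null vector. So it is $+1$ along the segment. Hence (1) is positive whenever side $i$ has an ideal end.

If side $i$ has two finite ends, (1) has the sign of $w_i^++w_i^-$, which is linear in $\tau$. For the polygon $Q$ we have $w_i^\pm=-\langle\xi^\pm,q\rangle$, where $\xi^\pm$ are the outward unit tangents of the side at its ends. If the side has length $\ell$ and midpoint $m$, then $\xi^++\xi^-=2\sinh(\ell/2)\,m$. So
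$$w_i^++w_i^-=2\sinh(\ell/2)\cosh d(q,m).$$
The same holds for $Q'$. Thus $w_i^++w_i^-$ is nonnegative at both ends of the segment and positive at one of them, hence positive in between.

Finally, $\tau$ determines the angles $\alpha_i$ of the Euclidean polygon and the signed distances $\tau_i/\sqrt{1+\tau_i^2}$ from $q$ to its sides. This gives the isometry. ⋄

## 3. A characterization of Fuchsian hyperideal polyhedra

This section proves Theorem 3.

### 3.1 Definitions

Write $\mathbf R^{3,1}=\mathbf R^{2,1}\oplus\mathbf Ro$, where $o$ is a unit spacelike vector orthogonal to $\mathbf R^{2,1}$. The *graph* of a function $h$ on $\mathbf H^2$ is the set of projective points $[p+h(p)o]$. Such a point lies in $\mathbf H^3$ when $|h(p)|<1$.

We call $h$ *linear* or *concave* if its extension to the future cone, homogeneous of degree one, is so. In the Klein model these are the usual affine and concave functions over the equatorial disc.

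**Definition 2.** A *Fuchsian polyhedron* of combinatorics $\Gamma$ consists of a free, discrete, cocompact isometric action of $\pi_1S$ on $\mathbf H^2$ and the graph of an invariant, positive, concave, piecewise linear function $h$. The cells of the graph are equivariantly labelled by those of $\tilde\Gamma$. Polyhedra converge when their vertices do.

**Remark.** This is the definition of [Ro] in coordinates. There the polyhedron is an invariant convex surface spanning the circle at infinity of $\mathbf H^2$. If $p+zo$, with $z>0$, is a point of that surface, a supporting plane gives a linear form that is positive on $\mathbf H^2$ and bounded below by a positive constant on the orbit of $p$. For a cocompact group this forces $p$ to be future timelike, so the surface is a graph.

A supporting plane is the graph of a linear function bounded below by $\min h>0$. Such a function is a positive multiple of $\cosh d(\cdot,c)$ for some $c\in\mathbf H^2$. If the plane meets $\mathbf H^3$, it is thus the graph of $\cosh d(\cdot,c)/\cosh r$ with $r>0$. Its outward unit normal is
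$$n=\frac{c+\cosh r\;o}{\sinh r}=\sinh t\;c+\cosh t\;o.\tag{2}$$
The *height* $t>0$ is the distance from the plane to $\mathbf H^2$. It is attained at the point $q=\cosh t\;c+\sinh t\;o$ of the plane, and
$$o=\cosh t\;n-\sinh t\;q.\tag{3}$$

### 3.2 Truncation

Represent each vertex $v$ of a hyperideal polyhedron by $N_v=p+h(p)o$, so that $\langle N_v,N_v\rangle\ge0$.

**Proposition-definition 1.** *The polar plane $N_v^\perp$ of a non-ideal vertex $v$ cuts off a pyramid with apex $v$, whose base is a compact polygon of $\mathbf H^3$. This pyramid meets no other such pyramid, and no edge that avoids $v$. Removing all the pyramids gives a semi-ideal Fuchsian polyhedron, the* truncation.

*Each new face is perpendicular to its neighbours, and its exterior angles are the $\theta_e$ of the edges at $v$. The old faces have exterior angles $\pi/2$, or $\pi$ at ideal vertices.*

**Proof.** An edge $vw$ contains a timelike vector, so $\langle N_v,N_w\rangle<0$. It therefore crosses $N_v^\perp$ at a point $p=aN_v+bN_w$ with $a,b>0$. This point is timelike, being orthogonal to $N_v$ in a Lorentzian plane.

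The polyhedron lies in the cone spanned by its edges at $v$. So the part where $\langle N_v,\cdot\rangle\ge0$ is the pyramid spanned by $v$ and these points $p$, and it meets no edge that avoids $v$. Also $b\langle N_w,p\rangle=\langle p,p\rangle<0$. Thus all vertices of a pyramid lie on the negative side of every other polar plane, and the pyramids are disjoint.

The angles are as stated because lines and planes through $v$ are perpendicular to $N_v^\perp$. ⋄

### 3.3 Necessity of the conditions

**Proposition 2.** *The angles of a polyhedron of $\mathcal P_\Gamma$ lie in $K_\Gamma$, and $v$ is ideal exactly when $|\partial v^*|=2\pi$.*

The proof rests on the following lemma.

**Lemma 2.** *Let $L_1,\dots,L_n$ be disjoint lines of $\mathbf H^3$, indexed cyclically. Suppose that $L_i$ and $L_{i+1}$ bound a planar strip, and that the two strips along $L_i$ meet at exterior angle $\theta_i\in(0,\pi)$. If the lines do not all share an ideal endpoint, then $\sum\theta_i>2\pi$.*

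**Proof.** Choose $p_i\in L_i$ minimizing the perimeter of the closed polygon $p_1\dots p_n$. The minimum exists, because polygons of bounded perimeter can escape only to a common ideal endpoint.

By minimality, the incoming and outgoing unit tangents at $p_i$ have the same component along $L_i$. Their normal components make the angle $\theta_i$. So the polygon has angle at least $\pi-\theta_i>0$ at $p_i$, and in particular it is not contained in a line.

By the triangle inequality for angles, its angle sum is at most that of the $n-2$ triangles $p_1p_ip_{i+1}$. One of these is nondegenerate, so $\sum(\pi-\theta_i)<(n-2)\pi$. ⋄

**Proof of Proposition 2.** Apply Lemma 2 to the edges crossed by a simple cycle of $\tilde\Gamma^*$. The cycle has weight greater than $2\pi$ unless these edges share an ideal vertex $v$. In that case the cycle is $\partial v^*$, and a horospherical section shows that its weight is $2\pi$. This proves (C1) and the last assertion.

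Let $\gamma$ be a path as in (C2), for the face $v^*$. Passing to a subpath, we may assume that it meets $\partial v^*$ only at its two ends.

Suppose that $v$ is ideal and $|\gamma|\le\pi$. Close $\gamma$ by an arc of $\partial v^*$ of weight at most $\pi$. By (C1), this arc has weight exactly $\pi$ and the cycle bounds a face $w^*\ne v^*$. The arc then has at least two edges, so two edges join $v$ to $w$. This is impossible.

Suppose that $v$ is not ideal. The edges $e_1,\dots,e_n$ crossed by $\gamma$ avoid $v$, so they lie strictly on one side of $N_v^\perp$, endpoints included. Let $\bar e_i$ be their mirror images in that plane. The reflection preserves the planes of the first and last faces of $\gamma$. So Lemma 2 applies to $e_1,\dots,e_n,\bar e_n,\dots,\bar e_1$, and gives $2|\gamma|>2\pi$. ⋄

### 3.4 Uniqueness

**Proposition 3.** *The map $\Theta$ is injective.*

**Proof.** Let $P$ and $P'$ have the same angles. By Proposition 2 they have the same ideal vertices. Their truncations thus have the same combinatorics, dihedral angles and face angles.

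For a face $x$ of the truncation of $P$, let $n_x,t_x,q_x$ be as in Section 3.1. Let $y$ be an adjacent face, at exterior angle $\theta$. In the plane of $x$, the common side has outward normal $\nu=(n_y-\cos\theta\;n_x)/\sin\theta$. By (3), its support number with respect to $q_x$ is $\tau_{xy}=\langle\nu,o\rangle/\sinh t_x$. With $\Delta=t_y-t_x$, this reads
$$\sin\theta\;\tau_{xy}=\frac{\cosh t_y-\cos\theta\cosh t_x}{\sinh t_x}=(\cosh\Delta-\cos\theta)\coth t_x+\sinh\Delta.\tag{4}$$
So $\tau_{xy}$ increases with $t_y$, and strictly decreases when the same positive number is added to $t_x$ and $t_y$.

Suppose that $t'\ne t$. There are finitely many faces modulo $\pi_1S$. After exchanging $P$ and $P'$ if necessary, $t'-t$ has a positive maximum at some face $x$. Then (4) gives $\tau'_{xy}<\tau_{xy}$ for every side of $x$, contradicting Lemma 1. Hence $t'=t$ and $\tau'=\tau$.

By Lemma 1, each face $x$ has an isometry $A_x$ of $\mathbf H^3$ carrying $(x,q_x,n_x)$ to $(x',q'_x,n'_x)$. By (3), it fixes $o$. For adjacent faces, $A_x^{-1}A_y$ fixes $n_x$, $n_y$ and the ends of the common edge, so it is a translation along that edge. It also fixes $o$, which is not orthogonal to the edge, so it is the identity.

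Thus all the $A_x$ are one isometry. It preserves $\mathbf H^2$ and carries $P$ to $P'$ with their labels, so it conjugates the two group actions. ⋄

### 3.5 Existence of radii

Let $T$ be the triangulation of $S$ obtained by joining the centre $v$ of each dual face $v^*$ to the vertices of that face. Its triangles have the form $vff'$. Give the new edges weight $\pi/2$, and write $\theta_{xy}$ for the weight of an edge $xy$.

A *system of radii* assigns numbers $r_f>0$ and $r_v\ge0$ to the vertices of $T$. It defines edge lengths by
$$\cosh\ell_{xy}=\cosh r_x\cosh r_y-\cos\theta_{xy}\sinh r_x\sinh r_y.\tag{5}$$

These lengths always give nondegenerate hyperbolic triangles. Indeed, place points $c_f,c_{f'}$ at distance $\ell_{ff'}$. The circles of radii $r_f,r_{f'}$ about them cross in two points. Let their common chord have midpoint $m$ and length $2\kappa>0$. Place $c_v$ on the line of the chord so that
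$$\cosh d(c_v,m)=\cosh\kappa\cosh r_v.\tag{6}$$
Pythagoras' theorem gives $\cosh d(c_v,c_f)=\cosh r_v\cosh r_f$, and likewise for $f'$, as (5) requires.

Let $\omega_x$ be the sum of the angles of these triangles at the vertex $x$.

**Proposition 4.** *If $\theta\in K_\Gamma$, there is a system of radii with $\omega_x=2\pi$ for all $x$.*

We use two lemmas.

**Lemma 3.** *Let $\theta\in K_\Gamma$. A simple cycle of $\tilde T$ that encloses a vertex has weight greater than $2\pi$, unless it is some $\partial v^*$ of weight $2\pi$.*

**Proof.** Each centre $v$ on the cycle contributes two edges, of total weight $\pi$. If there is no centre, apply (C1).

If there is one, the rest of the cycle is a path of $\tilde\Gamma^*$ with ends on $\partial v^*$. It is not contained in $\partial v^*$, since otherwise the cycle would enclose no vertex. Apply (C2).

If there are at least two, the weight exceeds $2\pi$ unless the cycle is $fvf'w$. In that case the faces $f,f'$ share the vertices $v,w$, and hence an edge $vw$. The cycle then bounds two triangles and encloses no vertex. ⋄

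**Lemma 4.**

1. *There is $M$, depending only on $\Gamma$ and a positive lower bound for the weights, such that $r_x\ge M$ implies $\omega_x<2\pi$.*
2. *Let $\theta^k\to\theta\in K_\Gamma$. Let $r^k$ be systems of radii for $\theta^k$, with all $\omega_x\le2\pi$, that converge to $r$. Then $r$ vanishes only at centres $v$ with $|\partial v^*|=2\pi$.*

**Proof.** 1. Put $\eta=1-\cos(\min\theta_{xy})\in(0,1]$. By (5), $\cosh\ell_{xy}$ lies between $\eta\cosh r_x\cosh r_y$ and $2\cosh r_x\cosh r_y$. For large $r_x$, the law of cosines shows that the angle $\alpha$ at $x$ in a triangle $xyz$ satisfies
$$\cos\alpha\ge1-\frac{\cosh\ell_{yz}}{\cosh\ell_{xy}\cosh\ell_{xz}}\ge1-\frac{2}{\eta^2\cosh^2r_x}.$$
So $\alpha\to0$ uniformly as $r_x\to\infty$.

2. Let $B$ be a connected component of the subcomplex of $T$ spanned by the zeros of $r$. Let it have $b$ vertices, and let $m_j$ triangles have exactly $j$ corners in $B$. Then $B$ has $(m_2+3m_3)/2$ edges, so
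$$\chi(B)=b-\tfrac12(m_2+m_3).$$

In a triangle with two or three corners in $B$, the area tends to $0$, and so does the angle at a corner outside $B$. The angles at the corners in $B$ therefore add up to $\pi$ in the limit. In a triangle with one corner in $B$, the angle there tends by (5) to the weight of the opposite side. Let $L$ be the sum of these weights. Summing $\omega_x\le2\pi$ over $B$ gives $\pi(m_2+m_3)+L\le2\pi b$, that is,
$$L\le2\pi\chi(B).$$

Since $\chi(S)<0$, a regular neighbourhood $U$ of $B$ is a disc or an annulus. Each boundary curve of $U$ can be pushed away from $B$ onto a closed edge path, possibly reduced to a vertex. These paths consist of the sides counted in $L$.

If $U$ were an annulus, then $L=0$. Each boundary curve would encircle a single vertex outside $U$, and $S$ would be a sphere. So $U$ is a disc and $L\le2\pi$.

Lift $U$ to the universal cover. The closed edge path winds once around the lift of $B$, so it contains a simple cycle enclosing that lift. By Lemma 3 this cycle is some $\partial v^*$ of weight $2\pi$, and $B=\{v\}$. ⋄

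**Proof of Proposition 4.** Fix $0<\varepsilon<M$, and consider the cube of radii with values in $[\varepsilon,M]$. Map it to itself by replacing each $r_x$ with the point of $[\varepsilon,M]$ nearest to $r_x+\omega_x-2\pi$. By Brouwer's theorem, this map has a fixed point $r^\varepsilon$.

At the fixed point, $\omega_x>2\pi$ would force $r^\varepsilon_x=M$, which Lemma 4(1) excludes. So $\omega_x\le2\pi$ for all $x$, with equality unless $r_x^\varepsilon=\varepsilon$.

Let $r$ be a limit of the $r^\varepsilon$ along a sequence $\varepsilon\to0$. By Lemma 4(2), $r$ is a system of radii. Where $r_x>0$, continuity gives $\omega_x=2\pi$. Where $r_v=0$, the angles at $v$ are the weights of the opposite sides, so $\omega_v=|\partial v^*|=2\pi$. ⋄

### 3.6 From the radii to the polyhedron

**Proposition 5.** *A system of radii with all $\omega_x=2\pi$ yields a polyhedron of $\mathcal P_\Gamma$ with angles $\theta$.*

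**Proof.** The triangles glue to a smooth hyperbolic metric on $S$. So $\pi_1S$ acts on $\mathbf H^2$, and $\tilde T$ becomes a geodesic triangulation with vertices $c_x$. Put
$$h_x=\frac{\cosh d(\cdot,c_x)}{\cosh r_x}.$$

*The dual surface is convex.* Define $\psi=h_v$ on the union $v^*$ of the triangles at $c_v$. By (5), $h_v(c_f)=\cosh r_f$ whenever $v$ is a vertex of $f$.

Let $e=vw$ and $e^*=ff'$. The linear functions $h_v$ and $h_w$ agree at $c_f$ and $c_{f'}$, hence along $e^*$. So $\psi$ is continuous. The points $c_v,c_w$ lie on the line of the common chord, on opposite sides of $m$. By (6), $d(c_v,c_w)>r_v+r_w$, and therefore
$$h_v(c_v)\le1<h_w(c_v).$$
Thus $\psi=\min(h_v,h_w)$ near the interior of $e^*$, with a strict crease.

It follows that $\psi$ is concave along every segment that avoids the vertices, and so by continuity it is concave. Its maximal domains of linearity are the $v^*$. Each $c_f$ lies in at least three of them, so it is a true vertex. The graph of $\psi$ is thus a convex polyhedral surface of combinatorics $\tilde\Gamma^*$.

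*Its polar is the required polyhedron.* Let $h=\min_fh_f$. This is a locally finite minimum, so $h$ is positive, concave, piecewise linear and invariant.

To a point $[p+zo]$, with $p\in\mathbf H^2$ and $z>0$, associate the linear function $\lambda=\cosh d(p,\cdot)/z$. Then $h_f(p)-z$ has the same sign as $\lambda(c_f)-\psi(c_f)$. Hence the point lies on the graphs of both $h$ and $h_f$ exactly when $\lambda$ is a supporting function of $\psi$ at $c_f$.

These supporting functions form a convex polygon whose vertices are, in cyclic order, the $h_v$ with $v\in f$. So the face $f$ of the graph of $h$ is the polygon with vertices
$$[c_v+\cosh r_v\;o],\qquad v\in f.$$

The graph of $h$ therefore has combinatorics $\tilde\Gamma$, and no vertex in $\mathbf H^3$. The edge $vw$ passes over $m$, where $h=h_f<1$, so it meets $\mathbf H^3$. Finally, (2) and (5) give $\langle n_f,n_{f'}\rangle=\cos\theta_e$. ⋄

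### 3.7 Conclusion

**Proof of Theorem 3.** By Propositions 2 to 5, $\Theta$ is a bijection onto $K_\Gamma$, and the ideal vertices are as stated. It is clearly continuous.

Let $\theta^k\to\theta$ in $K_\Gamma$, with radii $r^k$ given by Proposition 4. By Lemma 4, every subsequence of $r^k$ has a further subsequence converging to a system of radii for $\theta$, again with all $\omega_x=2\pi$. The triangles converge, and hence so do the polyhedra of Proposition 5, up to isometry. Their limit is $\Theta^{-1}(\theta)$, so $\Theta^{-1}$ is continuous. ⋄

## 4. Uniqueness of semi-ideal polyhedra with a given dual metric

This section proves Theorem 4. The argument is that of Section 3.4, except that the two polyhedra may now have different combinatorics.

### 4.1 Duality

The *dual surface* $\Sigma$ of a semi-ideal polyhedron $P$ is glued from the following pieces:

- an edge $e$ gives an arc $e^*$ of length $\theta_e$, made of the outward unit normals of the supporting planes along $e$;
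- a finite vertex $p$ gives the convex spherical polygon $p^*$ of such normals at $p$;
- an ideal vertex gives a hemisphere, bounded by the arcs $e^*$ of its edges.

The cone points of $\Sigma$ are the faces of $P$. Let $\Sigma_0$ be the complement of the open hemispheres.

Identify the dual surfaces of $P$ and $P'$ by the given isometry, equivariantly in the Fuchsian case. An arc $e^*$ joins two cone points and is shorter than $\pi$, so it cannot enter an open hemisphere free of cone points. A polygon $p^*$ is too small to contain a hemisphere. Hence $P$ and $P'$ have the same hemispheres.

Define $u(n)=\langle n,o\rangle$ on $\Sigma_0$, with $o$ chosen as follows.

- In the Fuchsian case, $o$ is as before, and $u=\cosh t$.
- In the other case, $o$ is a past null vector representing an ideal vertex. Then $u\ge0$, and $u$ vanishes exactly on the boundary of the corresponding hemisphere. We write $u=e^t$ where $u>0$. For a face $x$ with $u>0$, we define a point $q_x$ of its plane by $o=e^t(n_x-q_x)$, which replaces (3).

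Define $u'$ and $t'$ likewise, using the corresponding ideal vertex of $P'$ in the second case. We need two properties.

**(a)** Let $x$ be a face with $u>0$. A unit tangent vector $\nu$ to $\Sigma_0$ at $x$ is the outward normal of a supporting line of that face. By (3) or its replacement, its support number $-\langle\nu,q_x\rangle$ equals $dt(\nu)$.

**(b)** Along a geodesic arc of $\Sigma_0$ with no interior cone point, $\ddot u+u$ is a sum of positive point masses, one at each crossing of an arc $e^*$.

Indeed, $u$ is linear on each $p^*$ and each $e^*$. Let $\gamma:[0,\ell]\to\mathbf H^3$ parametrize by arclength an edge $e$ from $p_1$ to $p_2$. On passing from $p_1^*$ to $p_2^*$, the normal derivative of $u$ jumps by
$$\langle\dot\gamma(\ell)-\dot\gamma(0),o\rangle=\int_0^\ell\langle\gamma(s),o\rangle\,ds>0.$$

### 4.2 Proof of Theorem 4

Let $\delta$ be the maximum of $t'-t$ over the faces with $u>0$. In the Fuchsian case we may assume $\delta\ge0$, by symmetry, and we put $W=u'-\cosh(t+\delta)$. In the other case we rescale $o$ so that $\delta=0$, and we put $W=u'-u$. In both cases $W\le0$ at all cone points.

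Consider a geodesic arc contained in a cell $p^*$ or $e^*$ of $P$. Along it $\ddot u+u=0$. In the Fuchsian case, $y=\sinh t$ then satisfies
$$\ddot y+y=-(1+\dot t^2)/y<0,$$
and $\cosh(t+\delta)=u\cosh\delta+y\sinh\delta$. Together with (b) for $u'$, this shows that $\mu=\ddot W+W$ is a nonnegative measure, which is nonzero if $\delta>0$.

These arcs are shorter than $\pi$. By Sturm comparison, $W\le0$ on an arc as soon as $W\le0$ at its ends. Hence $W\le0$ on the arcs $e^*$ of $P$, and then on all of $\Sigma_0$.

Let $x$ be a face with $u>0$ and $W=0$. Then $t'-t$ is maximal at $x$, so $dt'\le dt$ in every direction of $\Sigma_0$ at $x$. Give the face $x$, in both $P$ and $P'$, one side for each direction in which an arc $e^*$ of either polyhedron leaves $x$. The two polygons then have the same angles, read off from $\Sigma$. By (a) and Lemma 1, $dt'=dt$ in all these directions.

So along each arc $e^*$ of $P$ starting at $x$, we have $W(0)=\dot W(0)=0$, and
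$$0\ge W(s)=\int_0^s\sin(s-\sigma)\,d\mu(\sigma).$$
Thus $\mu=0$ and $W=0$ on that arc. In particular $\delta=0$, and $W$ vanishes at the neighbours of $x$.

The faces with $u>0$ are connected through edges. In the second case, this is because they project from the chosen ideal vertex onto a tiling of a convex Euclidean polygon. Hence $u'=u$ at all cone points. We have $u'\le u$ on $\Sigma_0$, and exchanging $P$ and $P'$ now gives $u'=u$.

By (b), the arcs $e^*$ are determined by the creases of $u$ and the boundaries of the hemispheres. So $P$ and $P'$ have the same combinatorics and dihedral angles, and their faces with $u>0$ have the same angles and support numbers. As in the proof of Proposition 3, a single isometry matches all these faces and carries $o$ to $o'$.

This finishes the Fuchsian case. In the other case, $P$ is the convex hull of these faces and the chosen ideal vertex, and the same holds for $P'$. ⋄

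## 5. Mathematical conclusion

Convexity plays opposite roles in the two halves of the proof. For existence it is never imposed, and it follows from the inequality $d(c_v,c_w)>r_v+r_w$. For uniqueness it is exactly what gives the derivatives in Lemma 1 their sign.

The method needs a reference plane or a reference point at infinity. If heights are measured from a point of $\mathbf H^3$, the monotonicity in (4) under a common shift is reversed. This is why the argument does not reach compact polyhedra of genus zero, for which one still relies on Theorem 1.
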